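# A short proof of Donaldson's existence theorem for toric surfaces

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. The $L^\infty$ estimate and the volume form. 3. Edges and vertices. 4. Completion of the proof.

## 1 Introduction

In [D4], the last of a series beginning with [D1], [D2], [D3], Donaldson determined which toric surfaces carry Kähler metrics of constant scalar curvature. This paper gives a short proof of his theorem, in which every estimate comes from convexity or from the theory of linear second order elliptic equations.

We first describe the setting. Let $P\subset\mathbf R^2$ be a bounded open convex polygon and let $d\mu$ be Lebesgue measure. Let $\sigma$ be a measure on $\partial P$ which is a positive multiple of length on each edge. No rationality is assumed. Each edge $E$ has an affine defining function $\ell_E$, positive on $P$ and scaled so that $d\mu=d\sigma\,d\ell_E$ along $E$. Put $u_0=\sum_E\ell_E\log\ell_E$.

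We call $u$ *admissible* if it satisfies the Guillemin boundary conditions. This means that $u-u_0$ is smooth on $\overline P$, the Hessian $(u_{ij})$ is positive definite in $P$, and the second derivative of $u$ along each open edge is positive. Write $(u^{ij})$ for the inverse Hessian. For $A\in C^\infty(\overline P)$, Abreu's equation is
$$\sum_{i,j}\frac{\partial^2u^{ij}}{\partial x_i\partial x_j}=-A.\tag{1}$$
If $u$ is an admissible solution, integration by parts ([D1], Section 3.3) gives
$$L_Af:=\int_{\partial P}f\,d\sigma-\int_PAf\,d\mu=\int_Pu^{ij}f_{ij}\,d\mu\tag{2}$$
for $f\in C^\infty(\overline P)$ and for $f=u$. In particular $L_A$ must vanish on affine functions.

**Theorem 1** (Donaldson). *Let $A$ be a constant such that $L_A$ vanishes on affine functions. Then exactly one of the following holds.*

- *Equation (1) has an admissible solution.*
- *There is a continuous convex function $f$ on $\overline P$, not affine, with $L_Af\le0$.*

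Take the origin inside $P$, and call a convex function *normalised* if $f\ge f(0)=0$. The substance of Theorem 1 is the following a priori estimate, in which $A$ need not be constant or positive.

**Theorem 2.** *Let $u$ be a normalised admissible solution of (1), with $|A|\le\Lambda$ and $\int_Pu\,d\mu\le\Lambda$. Then for every $k$*
$$\|u-u_0\|_{C^k(\overline P)}\le C_k,\qquad \det(u_{ij})\prod_E\ell_E\ge c>0.$$
*Each constant depends only on $k,P,\sigma,\Lambda$ and bounds on finitely many derivatives of $A$.*

The argument has three parts.

1. In Section 2 we bound $u$, and bound the volume form from both sides, by comparing $u$ with one auxiliary convex function.
2. In Section 3 we divide the chart $\mathbf C^2$ at a vertex by the circle action with weights $(1,-1)$. On the three-dimensional quotient, the Laplacian of the unknown metric is a multiple of $\partial_z\partial_{\bar z}+\partial_ye^G\partial_y$, where $e^G$ is the volume form. By Section 2 this operator is *uniformly elliptic before the metric has been estimated*. Linear theory then handles the interior, the edges and the vertex together.
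3. In Section 4 we deduce Theorem 1 by the continuity method.

Donaldson's proof uses the Caffarelli–Gutiérrez theory in the interior [D2], an analysis of curvature blow-up limits [D3], and separate arguments for the $L^\infty$ bound, the edges and the vertices [D4]. Chen, Li and Sheng [CLS] extended the result to extremal metrics on toric surfaces.

A second proof, valid in all dimensions, comes from the work of Chen and Cheng [CC]. See [Leg], [Ap], [LLS] for the toric case and [DD], [LS] for variants of the estimates. That proof uses an auxiliary complex Monge–Ampère equation, integral estimates for the second derivatives, a Moser iteration involving the gradient of the volume form, and Evans–Krylov theory.

The proof below needs none of these ingredients, but Section 3 is confined to surfaces. Apart from (2) and textbook results, we quote only the openness step of the continuity method, which is an application of the implicit function theorem.

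Several of the ideas have earlier sources. Combining the logarithm of the volume form with a multiple of the Kähler potential appears in [D4], Section 5.1, and in [CC], and our lower bound for the volume form is the minimum principle argument of [CC]. Lemma 1 is an instance of the Alexandrov–Bakelman–Pucci method. The coordinates of Section 3 are those of LeBrun's ansatz [LeB], and the model at the vertex is the Gibbons–Hawking form of flat space. In real terms this is a partial Legendre transform, which Rubin [Ru] used for the Monge–Ampère equation with Guillemin conditions and Le and Zhou [LZ] used for equations of Abreu type. The closest work to Section 3 is that of Wang and Zhou [WZ], who obtain interior estimates for $A=0$ in this way. What is added here is the comparison argument of Section 2, and the use of the three-dimensional quotient to carry the estimates across edges and vertices.

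## 2 The $L^\infty$ estimate and the volume form

Throughout Sections 2 and 3, $u$ is as in Theorem 2. The letters $C,c$ denote positive constants depending only on $P,\sigma,\Lambda$, and on a compact set when one is involved. We call a quantity *controlled* if it is bounded by such a constant.

### 2.1 Preliminaries

The map $\xi=\nabla u$ is a diffeomorphism from $P$ to $\mathbf R^2$. The Legendre transform $\phi(\xi)=x\cdot\xi-u(x)$ has $\nabla\phi=x$ and $\phi_{ij}=u^{ij}$. Put
$$w=\det(\phi_{ij}),\qquad\Delta=\phi^{ij}\frac{\partial^2}{\partial\xi_i\partial\xi_j}.$$
Then $w\,d\xi$ is the image of $d\mu$ under $\nabla u$. Since $\partial u^{ij}/\partial x_j=\phi^{jk}\phi_{ijk}=(\log w)_i$, equation (1) becomes
$$\Delta\log w=-A.\tag{3}$$

We recall the standard chart at a vertex $q$. Use the defining functions of the two edges through $q$ as coordinates $x_1,x_2$. This changes $\xi$ linearly, adds a linear function to $\phi$, multiplies $w$ by a constant, and preserves (3). Let $P_q$ be $\overline P$ with the other closed edges removed. Then
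$$u=\sum(x_i\log x_i-x_i)+v,\qquad t_i:=e^{\xi_i}=x_ie^{v_i},$$
where $v$ is smooth on $P_q$ and $v_i=\partial v/\partial x_i$.

The map $x\mapsto t$ takes each stratum of $P_q$ bijectively to the corresponding stratum of $[0,\infty)^2$. Its Jacobian $e^{v_1+v_2}x_1x_2\det(u_{ij})$ is positive on all of $P_q$, by admissibility. So it is a diffeomorphism, and $\phi=\sum x_i(1+v_i)-v$ is smooth in $t$. Setting $t_i=|z_i|^2$ turns $\phi$ into a smooth strictly plurisubharmonic function $\Phi$ on $\mathbf C^2$. With $G=\log\det(\Phi_{i\bar j})$ we have
$$x_i=z_i\frac{\partial\Phi}{\partial z_i},\qquad\phi_{ij}=z_i\bar z_j\Phi_{i\bar j},\qquad w=e^{G+\xi_1+\xi_2},\qquad\Phi^{i\bar j}G_{i\bar j}=-A.\tag{4}$$

The closed unit bidisc in this chart corresponds to the cone $\{\xi_1,\xi_2\le0\}$, which is the outer normal cone of $P$ at $q$. These cones cover $\mathbf R^2$. Let $\phi_0,w_0,\Phi_0,G_0$ be the objects defined by $u_0$. Compactness of the bidiscs gives constants $K,C,c$ such that, on all of $\mathbf R^2$,
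$$-K\,D^2\phi_0\le D^2\log w_0\le K\,D^2\phi_0,\qquad w_0\le Ce^{-2c|\xi|}.\tag{5}$$
It also shows that $F=\log(w/w_0)=G-G_0$ is bounded, though so far by a constant depending on $u$.

**Proposition 1.** *The functions $u$, $\phi-\phi_0$ and $F$ are controlled in $L^\infty$.*

### 2.2 An area inequality

We return to coordinates with $0\in P$, and let $H(\xi)=\max_{x\in\overline P}x\cdot\xi$. Since $u$ is normalised and $u_0$ is bounded,
$$0\le\phi\le H,\qquad|\phi_0-H|\le C.$$
Our auxiliary function is
$$g=\phi+K(\phi-\phi_0)-F.$$
The preceding inequalities give
$$F\le H-g+C,\tag{6}$$
so we want a lower bound for $g$. By (3) and (5),
$$\Delta g=2+2K+A+\Delta(\log w_0-K\phi_0)\le2M,\qquad M:=1+K+\Lambda/2.$$
The function $g-H$ is bounded. Hence for $p\in P$ the supremum in
$$g^*(p)=\sup_\xi\,\bigl(p\cdot\xi-g(\xi)\bigr)$$
is attained. The function $g^*$ is convex, so it is locally Lipschitz and differentiable almost everywhere.

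**Lemma 1.** *For every Borel set $S\subset\mathbf R^2$,*
$$\operatorname{Area}\{p\in P:\nabla g^*(p)\in S\}\le M^2\int_Sw\,d\xi.$$

*Proof.* If $g^*$ is differentiable at $p$, the supremum is attained at $\xi=\nabla g^*(p)$. At that point $\nabla g=p$ and $D^2g\ge0$. So the set in question lies in the image under $\nabla g$ of $S\cap\{D^2g\ge0\}$. Where $D^2g\ge0$, the arithmetic-geometric mean inequality gives
$$\det D^2g\le(\Delta g/2)^2\,w\le M^2w.$$
The result follows from the area formula. ∎

### 2.3 Proof of Proposition 1

We use Lemma 1 twice: first to bound $g^*$ in the interior, and then to bound it everywhere.

**Step 1.** *Claim: $w\le Ce^{-c|\xi|}$.*

Since $u\ge0$ is convex and $\int_Pu\le\Lambda$, its gradient is controlled on each compact subset of $P$. Also, by (2),
$$2\int_P\sqrt w\,d\mu\le\int_P(u^{11}+u^{22})\,d\mu=L_A(|x|^2/2)\le C.$$
Let $S_R$ be the set of $\xi$ for which $|\xi|>R$ or $w(\xi)>R$. These two facts show that $\int_{S_R}w\,d\xi=\operatorname{Area}\{\nabla u\in S_R\}$ tends to zero as $R\to\infty$, uniformly in $u$.

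If $\xi=\nabla g^*(p)$ is not in $S_R$, then
$$g^*(p)=p\cdot\xi-(K+1)\phi+K\phi_0+\log w-\log w_0\le C_R.$$
By Lemma 1, the complement in $P$ of the convex set $\{g^*\le C_R\}$ therefore has area tending uniformly to zero. A convex set which omits a point omits half of every disc centred there. So for any $\epsilon>0$ we can fix $R$ such that $g^*\le C_R$ on $(1-\epsilon)P$.

It follows that $g\ge(1-\epsilon)H-C_R$, and (6) gives $F\le\epsilon H+C_\epsilon$. Choose $\epsilon$ so that $\epsilon H\le c|\xi|$. The claim now follows from (5).

**Step 2.** *Claim: $u$ and $\phi-\phi_0$ are controlled, and $F\le C$.*

By Step 1 and Lemma 1,
$$\int_P|\nabla u|^3d\mu=\int|\xi|^3w\,d\xi\le C,\qquad\int_P|\nabla g^*|^3d\mu\le M^2\int|\xi|^3w\,d\xi\le C.$$
Morrey's inequality controls the oscillation of $u$ and of $g^*$ on $P$. Since $u(0)=0$ we obtain $|u|\le C$, and so $|\phi-\phi_0|\le\sup|u-u_0|\le C$. Since $g^*(0)\le C$ by Step 1, we obtain $g^*\le C$ on $P$. Thus $g\ge H-C$, and $F\le C$ by (6).

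**Step 3.** *Claim: $F\ge-C$.*

For $0<\epsilon<1$, the function $f=F+(K+1)(\phi-\phi_0)+\epsilon\phi$ tends to $+\infty$ at infinity, so it has a minimum point. There, by (3), (5) and the arithmetic-geometric mean inequality,
$$0\le\Delta f\le C-\Delta\phi_0\le C-2e^{-F/2}.$$
So $F\ge-C$ at that point. By Step 2 and $\phi\ge0$, it follows that $\min f\ge-C$. Letting $\epsilon\to0$ proves the claim, and with it Proposition 1. ∎

## 3 Edges and vertices

Fix a vertex $q$ and work in its chart. By Proposition 1, $u$ is controlled on $P$, and $\Phi$ and $G$ are controlled on compact subsets of $\mathbf C^2$. Adding $G(0)x_1$ to $u$ rescales $z_1$ by a controlled factor and subtracts $G(0)$ from $G$. This preserves the bounds just stated, so we may assume that
$$G(0)=0.$$

### 3.1 The quotient by a circle

Define
$$z=z_1z_2,\qquad y=x_1-x_2,\qquad\eta=\log|z|^2=\xi_1+\xi_2,$$
and let $\pi=(z,y):\mathbf C^2\to\mathbf C\times\mathbf R$. The map $\pi$ depends on $u$, but its image does not.

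To see this, let $(a,0)$ and $(0,b)$ be the vertices adjacent to $q$. Put $I_0=(-b,a)$, and let $I\supset I_0$ be the open interval of values of $y$ on $P$. Along a chord $\{y=\text{constant}\}$ of $P$, the function $\eta$ is the derivative of $u$, and it increases from $-\infty$ to $\infty$. The set $\{z=0\}$ corresponds to the two edges through $q$, which $y$ maps bijectively to $I_0$. So the image of $\pi$ is the open set
$$U=(\mathbf C^*\times I)\cup(\mathbf C\times I_0),$$
and the fibres are the orbits of the circle action $(e^{i\theta}z_1,e^{-i\theta}z_2)$. The set $U^*=U\setminus\{0\}$ is connected.

**Lemma 2.** *(a) Over a compact subset of $U$, the functions $|z_1|,|z_2|$ are controlled. Hence so are $\Phi$ and $G$.*

*(b) If $Q\subset P_q$ is compact, then $\pi$ maps the points with $x\in Q$ into a compact subset of $U$ which is independent of $u$.*

*Proof.* For $x\in P$ and $x'\in\overline P$, with $y'=x_1'-x_2'$, convexity gives
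$$\xi_1(y'-y)+\eta(x_2'-x_2)=\xi\cdot(x'-x)\le u(x')-u(x)\le C.\tag{7}$$

(a) By continuity we need only consider $z\neq0$. A compact subset of $U$ is the union of two parts. On the first, $\eta$ is bounded and $y$ stays in a compact subset of $I$; here we choose $x'$ to maximise $y'$. On the second, $\eta\le0$ and $y$ stays in a compact subset of $I_0$; here we take $x'=(a,0)$. In both cases (7) gives $\xi_1\le C$. By symmetry $\xi_2\le C$.

(b) Taking $x'=x+(\delta,\delta)$ in (7), for a small fixed $\delta$, bounds $|z|$ over $Q$. At points of $Q$ near the two edges, $y$ stays in a compact subset of $I_0$. The other points lie in a compact subset of $P$, where $\eta$ is controlled and $y$ stays in a compact subset of $I$. ∎

Let $W^{-1}=\phi_{11}-2\phi_{12}+\phi_{22}$. This is the squared length of $z_1\partial_{z_1}-z_2\partial_{z_2}$ in the metric $\Phi_{i\bar j}$, so it is smooth and positive on $\mathbf C^2\setminus\{0\}$. Where $z_1\ne0$ we can use $(z,\xi_1,\arg z_1)$ as coordinates, and in these
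$$\frac{\partial\Phi}{\partial\xi_1}=y,\qquad\frac{\partial y}{\partial\xi_1}=W^{-1}>0.$$
A similar statement holds where $z_2\ne0$. Thus $\pi$ is a submersion away from the origin, and smooth invariant functions such as $G$ and $W$ descend to smooth functions on $U^*$. Lemma 2(a) shows that $\pi$ is proper, so $G$ is also continuous at $0\in U$.

### 3.2 Two linear equations

From now on, subscripts $z,\bar z,\eta,y$ denote derivatives in the coordinates of $U$. Thus $W=(\xi_1)_y$. Where $z\ne0$, completing the square in the variables $(\xi_1,\eta)$ gives
$$\phi_{ij}\,d\xi_id\xi_j=W\,dy^2+wW\,d\eta^2,\qquad w\,d\xi=wW\,dy\,d\eta.\tag{8}$$
The cofactor matrix $w\phi^{ij}$ is divergence free. So $\Delta f=w^{-1}\partial_i(w\phi^{ij}f_j)$ is the Laplacian of the metric in (8) with respect to the measure in (8), and therefore
$$wW\Delta f=f_{\eta\eta}+(wf_y)_y.$$
Since $w=|z|^2e^G$ and $f_{\eta\eta}=|z|^2f_{z\bar z}$, we arrive at
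$$e^GW\Delta f=\mathcal Df,\qquad\text{where}\quad\mathcal Df:=f_{z\bar z}+(e^Gf_y)_y.\tag{9}$$
By Lemma 2(a), $\mathcal D$ is uniformly elliptic on compact subsets of $U$, with controlled constants.

We apply (9) to $G$ and $\xi_1$, which satisfy $\Delta G=-A$ and $\Delta\xi_1=0$. The function $\xi_1$ is singular along a half-line, so we subtract its value for the flat potential $|z_1|^2+|z_2|^2$. Put
$$\rho=\sqrt{y^2+4|z|^2},\qquad s_1=\frac{\rho+y}2,\qquad s_2=\frac{\rho-y}2.$$
Then $s_1s_2=|z|^2$, and direct calculation gives
$$(\log s_1)_y=\frac1\rho,\qquad(\log s_1)_\eta=\frac{s_2}\rho,\qquad(\log s_1)_{z\bar z}+(\log s_1)_{yy}=0.\tag{10}$$
Define
$$h=\xi_1-\log s_1=\log s_2-\xi_2.\tag{11}$$
The first expression is smooth where $z_1\ne0$ and the second where $z_2\ne0$, so $h$ is smooth on $U^*$. We have
$$s_1=e^{-h}|z_1|^2,\qquad s_2=e^h|z_2|^2,\qquad W=\rho^{-1}+h_y.\tag{12}$$

**Lemma 3.** *The functions $h$ and $G$ lie in $W^{1,2}_{\rm loc}(U)$ and satisfy, weakly on all of $U$,*
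$$\mathcal Dh=\Bigl(\frac{1-e^G}\rho\Bigr)_y,\qquad\mathcal DG=-Ae^GW.\tag{13}$$

*Proof.* The equations hold for $z\neq0$ by (9) and (10), and so on $U^*$ by continuity. Near the origin $G$ is bounded. So is $h$, by a constant depending on $u$, because the identity
$$e^{-h}t_1-e^ht_2=y=e^{-v_1}t_1-e^{-v_2}t_2$$
forces $h$ to lie between $v_1$ and $-v_2$.

It remains to remove a point in three dimensions. There $\rho^{-1}\in L^2_{\rm loc}$, and there are cut-off functions $\chi_\epsilon$, equal to $0$ for $\rho<\epsilon$ and to $1$ for $\rho>2\epsilon$, with $\int|\nabla\chi_\epsilon|^2=O(\epsilon)$. Let $\chi\in C_c^\infty(U)$. Testing the first equation against $\chi^2\chi_\epsilon^2h$ and letting $\epsilon\to0$ shows that $h\in W^{1,2}_{\rm loc}$. Testing against $\chi\chi_\epsilon$ then shows that the equation holds across the origin. Now $W\in L^2_{\rm loc}$ by (12), and the same argument applies to $G$. ∎

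### 3.3 Estimates in three dimensions

We recall the linear theory that we need. Let $(a^{ij})$ be bounded and uniformly elliptic on a domain in $\mathbf R^3$, and let $f\in W^{1,2}$ solve $\partial_i(a^{ij}f_j)=k_0+\operatorname{div}k$. The following interior estimates hold, with the left side taken over a smaller domain.

- *Caccioppoli:* $\|\nabla f\|_{L^2}\lesssim\|f\|_{L^2}+\|k_0\|_{L^2}+\|k\|_{L^2}$.
- *De Giorgi–Nash* ([GT], Theorem 8.24): if $p>3$, then $\|f\|_{C^\alpha}\lesssim\|f\|_{L^2}+\|k_0\|_{L^{p/2}}+\|k\|_{L^p}$ for some $\alpha\in(0,1)$.
- *Schauder* ([GT], Theorem 8.32): if $a^{ij}\in C^\beta$, then $\|f\|_{C^{1,\beta}}\lesssim\|f\|_{L^\infty}+\|k_0\|_{L^\infty}+\|k\|_{C^\beta}$.

We also use the *Harnack inequality* ([GT], Corollary 8.21): a positive solution of $\partial_i(a^{ij}f_j+b^if)=0$, with $b^i$ bounded, satisfies $\sup f\lesssim\inf f$ on compact subsets of a connected domain. In each case the constants depend only on the domains, the exponents, the ellipticity and the indicated bounds on the coefficients.

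**Proposition 2.** *On each compact subset of $U$, for some $\beta\in(0,1)$ independent of $u$, the functions $G$, $h$ and $N=\rho\nabla h$ are controlled in $C^\beta$. Moreover $N(0)=0$ and $\rho W\ge c$.*

*Proof.* Each step below holds on every compact subset of $U$, and uses the earlier steps on a larger one.

**Step 1.** *Claim: $G$ is controlled in some $C^\alpha$.*

By (11) and Lemma 2(a),
$$\log s_2-C\le h\le C-\log s_1.$$
So $h$ is controlled in $L^2$, and so is $(1-e^G)/\rho$. The Caccioppoli inequality for the first equation in (13) controls $\nabla h$ in $L^2$, and hence $W$. Now apply the De Giorgi–Nash estimate to the second equation, with $p=4$.

**Step 2.** *Claim: $h$ is controlled in some $C^\beta$, with $\beta\le\alpha$.*

Since $G(0)=0$, we have $|1-e^G|/\rho\le C\rho^{\alpha-1}$. This lies in $L^p$ for some $p>3$. Apply the De Giorgi–Nash estimate to the first equation.

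**Step 3.** *Claim: $N$, extended by $N(0)=0$, is controlled in $C^\beta$.*

Away from the origin this is the Schauder estimate. For small $r$ put $h_r(X)=h(rX)-h(0)$ and $G_r(X)=G(rX)$. The pair $(h_r,G_r)$ again satisfies the first equation in (13). On the shell $\{1/4<\rho<4\}$ we have $\|h_r\|_{L^\infty}+\|G_r\|_{C^\beta}\le Cr^\beta$. The Schauder estimate gives
$$\|h_r\|_{C^{1,\beta}}\le Cr^\beta\quad\text{on }\{1/2\le\rho\le2\}.$$
Since $N(rX)=\rho(X)\nabla h_r(X)$, it follows that $|N|\le C\rho^\beta$, and that the $C^\beta$ seminorm of $N$ on $\{r/2\le\rho\le2r\}$ is controlled independently of $r$. Together these give the claim.

**Step 4.** *Claim: $\rho W\ge c$.*

By Step 3, $\rho W=1+\rho h_y\ge1/2$ on a fixed neighbourhood of the origin. On compact subsets of $U^*$ the function $W$ is controlled, so the Schauder estimate for the second equation in (13) controls $\nabla G$ there. Differentiating $\mathcal D\xi_1=0$ with respect to $y$ gives
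$$W_{z\bar z}+(e^GW_y+e^GG_yW)_y=0,$$
first for $z\ne0$ and then on $U^*$ by continuity. As $W>0$ and $U^*$ is connected, the Harnack inequality extends the lower bound to every compact subset. ∎

**Remark.** The Taub–NUT metrics, which are discussed in [D4] as an obstacle to local estimates at a vertex, have $G=0$ and $h=my$ in these coordinates. Large values of $m$ are excluded by the $L^2$ bound on $h$ in Step 1.

### 3.4 Proof of Theorem 2

It remains to translate Proposition 2 back, first to $\mathbf C^2$ and then to $P$. Fix a compact set $Q\subset P_q$, and write $Z=(z_1,z_2)$.

**Lemma 4.** *On a ball of fixed radius about any point of $\mathbf C^2$ with $x\in Q$, the matrix $(\Phi_{i\bar j})$ and its inverse are controlled in $C^\beta$.*

*Proof.* In (8) substitute $W\,dy=d\xi_1-(\xi_1)_\eta\,d\eta$, where $(\xi_1)_\eta=s_2/\rho+zh_z$ by (10). By (4), the Hermitian form of $\Phi$ is obtained by replacing $d\xi_i$ with $dz_i/z_i$. Using (12) we find
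$$\Phi_{i\bar j}\,dz_id\bar z_j=\frac{\bigl|e^{-h}\bar z_1dz_1-e^h\bar z_2dz_2-\rho h_z\,dz\bigr|^2}{\rho\,(1+\rho h_y)}+\frac{e^G(1+\rho h_y)}\rho\,|dz|^2,$$
where $dz=z_2dz_1+z_1dz_2$ and $\rho=e^{-h}|z_1|^2+e^h|z_2|^2$.

For fixed values of $h,G,N$, the coefficients on the right are homogeneous of degree zero in $Z$. When $G=0$ and $N=0$ the cross terms cancel, leaving $e^{-h}|dz_1|^2+e^h|dz_2|^2$. Thus
$$(\Phi_{i\bar j})=\operatorname{diag}(e^{-h},e^h)+\Theta\bigl(Z/|Z|,h,G,N\bigr),\tag{14}$$
where $\Theta$ is a universal function, smooth where $1+\rho h_y>0$, which vanishes when $(G,N)=0$.

By Proposition 2, $(\Phi_{i\bar j})$ is therefore controlled over compact subsets of $U$. So is the derivative of $\pi$, because $y$ is real and $\partial y/\partial\bar z_j=z_1\Phi_{1\bar j}-z_2\Phi_{2\bar j}$. With Lemma 2(b), this gives a fixed radius for which the balls in the statement are mapped into a fixed compact subset of $U$, with controlled Lipschitz constant.

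On these balls $h,G,N$ are controlled in $C^\beta$ as functions of $Z$, and $|G|+|N|\le C|Z|^\beta$. Hence the derivative of $\Theta$ in its first argument is at most $C|Z|^\beta$. Since
$$\Bigl|\frac Z{|Z|}-\frac{Z'}{|Z'|}\Bigr|\le2\Bigl(\frac{|Z-Z'|}{|Z|}\Bigr)^\beta,$$
formula (14) controls $(\Phi_{i\bar j})$ in $C^\beta$. Its determinant is $e^G\ge c$, so the inverse is controlled too. ∎

From here on, constants may also depend on derivatives of $A$. We apply the classical interior Schauder estimates ([GT], Chapter 6) on successively smaller balls. Lemma 4 and the bound on $\Phi$ control $\Phi$ in $C^{2,\beta}$, by the estimate for the flat Laplacian. Suppose that $\Phi$ is controlled in $C^{k,\beta}$, with $k\ge2$. For any coordinate derivative $\partial$ we have
$$\Phi^{i\bar j}G_{i\bar j}=-A(x),\qquad\Phi^{i\bar j}(\partial\Phi)_{i\bar j}=\partial G,$$
with $x$ given by (4). The first equation controls $G$ in $C^{k,\beta}$, and then the second controls $\Phi$ in $C^{k+1,\beta}$. So all derivatives of $\Phi$ are controlled.

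The same is then true of the derivatives of $\Phi$ with respect to $t_i=|z_i|^2$. Near the axes this follows by repeated use of the formula $f'(r^2)=\frac12\int_0^1\tilde f''(\theta r)\,d\theta$, where $\tilde f(r)=f(r^2)$.

The map $t\mapsto x$, given by $x_i=t_i\,\partial\Phi/\partial t_i$, has Jacobian $e^G\ge c$. So all derivatives of its inverse are controlled on compact subsets of $P_q$. Since $t_i$ vanishes where $x_i$ does, the function $e^{v_i}=t_i/x_i$ is controlled with all its derivatives. Also $e^{-v_i}=\partial\Phi/\partial t_i\le C$. It follows that $v$ is controlled in every $C^k(Q)$, and that on $Q$
$$x_1x_2\det(u_{ij})=e^{-G-v_1-v_2}\ge c.$$
Finally, $\overline P$ is covered by compact sets $Q\subset P_q$, one for each vertex. This proves Theorem 2. ∎

## 4 Completion of the proof

### 4.1 The continuity method

We use the following result from [D3], Section 2.2 (Proposition 2 of the arXiv version).

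**Openness.** *Let $A_t$ be a continuous path in $C^\infty(\overline P)$ such that each $L_{A_t}$ vanishes on affine functions. Then the set of $t$ for which (1), with $A=A_t$, has an admissible solution is open.*

This is the implicit function theorem in the charts of Section 2.1. The linearised operator is elliptic and self-adjoint, and its kernel consists of the affine functions.

**Corollary 1.** *Let $A\in C^\infty(\overline P)$. Suppose that $L_A$ vanishes on affine functions and that, for some $\kappa>0$,*
$$L_Af\ge\kappa\int_Pf\,d\mu\tag{15}$$
*for all normalised continuous convex $f$ on $\overline P$. Then (1) has an admissible solution.*

*Proof.* The admissible function $u_0$ solves (1) for some $A_0$, which is smooth on $\overline P$ by (4). By (2) and uniform approximation, $L_{A_0}$ vanishes on affine functions and is non-negative on continuous convex ones. Put $A_t=(1-t)A_0+tA$. The set of $t\in[0,1]$ for which there is a solution is open and contains $0$.

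If $u$ is a normalised solution for $A_t$, then (2) and (15) give
$$2\operatorname{Area}(P)=L_{A_t}u\ge tL_Au\ge t\kappa\int_Pu\,d\mu.$$
So Theorem 2 applies uniformly to any sequence of normalised solutions whose parameters tend to some $t>0$. Along a subsequence, $u-u_0$ converges in $C^\infty(\overline P)$.

The limit $u$ is convex and has $\det(u_{ij})\prod\ell_E\ge c$, so its Hessian is positive definite in $P$. On an open edge $\{x_1=0\}$ we have $u_{22}=\lim_{x_1\to0}x_1\det(u_{ij})>0$. Thus the limit is an admissible solution for $A_t$. The set of parameters is therefore closed, and so it contains $1$. ∎

### 4.2 The positivity condition

Now let $A$ be a constant as in Theorem 1, and write $L=L_A$. Since $L1=0$ we have $A>0$. The next statement is due to Donaldson ([D1], Section 5). We include a proof for completeness.

**Proposition 3.** *If $Lf>0$ for every continuous convex $f$ on $\overline P$ which is not affine, then (15) holds for some $\kappa>0$.*

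*Proof.* Let $\mathcal C$ be the set of lower semicontinuous convex functions $\overline P\to(-\infty,\infty]$ which are integrable on $\partial P$. Such a function is integrable on $P$, and can be infinite only at vertices. After normalising, it is the increasing limit of the continuous convex functions $f(rx)$ as $r\uparrow1$. So $L\ge0$ on $\mathcal C$.

Suppose that (15) fails for every $\kappa$. Then there are normalised continuous convex $f_k$ with $\int_Pf_k\,d\mu=1$ and $\int_{\partial P}f_k\,d\sigma\to A$. A subsequence converges locally uniformly in $P$ to a normalised convex function $f$, which we extend to $\overline P$ by radial limits. Each $f_k$ is non-decreasing along rays from $0$. This gives $\int_{\partial P}f\,d\sigma\le A$. It also gives $\int_{P\setminus rP}f_k\,d\mu\le C(1-r)$, so that $\int_Pf\,d\mu=1$. Hence $f\in\mathcal C$, $f$ is not affine, and $Lf=0$.

Among all functions with these three properties, choose $f$ to be infinite at as few vertices as possible. A finite convex function on a closed polygon is upper semicontinuous ([Ro], Theorem 10.2). So if $f$ were finite it would be continuous, contrary to the hypothesis. Hence $f(q)=\infty$ at some vertex $q$.

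The function $f$ is unbounded on the open segment from $0$ to $q$. It therefore has a supporting affine function $\lambda$, at some point of this segment, with $\lambda(0)<f(0)$. The set $S=\{f=\lambda\}$ is compact and convex, and contains neither $0$ nor $q$.

We claim that $S$ is the convex hull of $S\cap\partial P$. Otherwise there is an affine function $m$ which is negative on $S\cap\partial P$ and positive at some point of $S$. For small $\epsilon>0$, the function $\max(f,\lambda+\epsilon m)$ has the same boundary values as $f$ and a larger integral over $P$. Since $A>0$, this contradicts $L\ge0$.

Let $p\in P$ be the point of $S\cap[0,q]$ nearest to $q$, and take a supporting line of $S$ at $p$. By the claim, the whole chord of $\overline P$ on this line lies in $S$. This chord separates $0$ from $q$.

Let $f_1$ equal $f-\lambda$ on the side of the chord containing $0$, and zero on the other side. Define $f_2$ in the same way with the sides exchanged. Both functions lie in $\mathcal C$, because $f-\lambda$ is convex, non-negative and zero on the chord. Since $Lf_1+Lf_2=Lf=0$, we have $Lf_1=0$. The function $f_1$ is not affine, since it is positive at $0$ and vanishes near $q$. It is infinite at fewer vertices than $f$, which is a contradiction. ∎

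### 4.3 Proof of Theorem 1

If the second alternative fails, then Proposition 3 and Corollary 1 give an admissible solution.

Conversely, suppose that there is an admissible solution, and let $f$ be continuous and convex on $\overline P$ with $Lf\le0$. Approximate $f$ uniformly by smooth convex functions. For each non-negative $\chi\in C_c^\infty(P)$, formula (2) then gives
$$Lf\ge c_\chi\int_Pf\,(\chi_{11}+\chi_{22})\,d\mu\ge0,$$
with $c_\chi>0$. So $f$ is harmonic as well as convex, and hence affine. The two alternatives therefore exclude each other. ∎
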